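\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,stmaryrd}

\title{{\bf Tensor product bifunctors for vertex algebras: A short
proof of the theorems on the compatibility conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\lt}{\mathrm{LT}}
\newcommand{\comp}{\mathrm{COMP}}
\newcommand{\lgr}{\mathrm{LGR}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}

\begin{document}
\maketitle

\begin{abstract}
The constructions of $P(z)$- and $Q(z)$-tensor products by Huang,
Lepowsky and Zhang rest on the theorem that the linear functionals on
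$W_1\otimes W_2$ satisfying a compatibility condition form a weak
module. We give one short proof of this theorem for both products, for
M\"obius as well as conformal vertex algebras. The proof shows that the
Jacobi identity follows from the lower truncation condition alone.
\end{abstract}

\tableofcontents
\vspace{2em}

In this paper we reprove the main theorems of \cite{HLZ4}, namely
Theorems 5.44 and 5.45 and their $Q(z)$ analogues, Theorems 5.76 and
5.77. We also deduce the resulting description of the tensor products
(Theorems 5.48--5.50 and 5.78--5.80 there). Section 1 contains the
definitions, the statements and their consequences, and Section 2
contains the proofs of the two main theorems. From \cite{HLZ4} we take
only definitions. The one result of vertex algebra theory that we quote
is the classical fact underlying the existence of contragredient
modules (Proposition \ref{opposite}).

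\section{The compatibility conditions; constructions of the $P(z)$- and
$Q(z)$-tensor products}

A tensor product of modules $W_1$ and $W_2$ for a vertex algebra $V$ is
constructed as the contragredient of a subspace of $(W_1\otimes
W_2)^*$. The main difficulty is to show that the functionals satisfying
the compatibility condition form a weak $V$-module. Huang and Lepowsky
\cite{HL} proved this for vertex operator algebras. Huang, Lepowsky and
Zhang \cite{HLZ4} proved it in the present generality, by separate
delta-function calculations for $P(z)$ and $Q(z)$. These take about
twenty pages, in addition to the preliminary commutator formulas.

The closest earlier work is that of Li, who gave a different proof for
vertex operator algebras. He constructs weak $V\otimes V$-modules
$\mathcal{D}_{P(z)}(W)$ and $\mathcal{D}_{Q(z)}(W)$ inside the dual of
a module $W$ (\cite{Li1}, \cite{Li2}), derives the $Q(z)$ theorem from
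them, and then passes from $Q(-z^{-1})$ to $P(z)$. We borrow from him
the device of multiplying by a polynomial so that an action agrees with
the transpose of a right module action, and then cancelling the
polynomial. The observation that a commutator formula preserves lower
truncation is also in \cite{Li1}. Our Lemma \ref{continuity} is a
version of L.~Zhang's equivalence \cite{Z} between the
$Q(z)$-compatibility condition and a strong lower truncation condition,
which he used for a comparison with the work of Kazhdan and Lusztig
\cite{KL}. Actions by sums of residues are standard in the theory of
conformal blocks \cite{FB}. In that theory, Gui and H.~Zhang \cite{GZ}
construct the module structure by propagation on compact Riemann
surfaces.

What shortens the proof here is that the cancellation can be made
directly on $(W_1\otimes W_2)^*$, since the agreement with a right
module action holds for {\em every} functional. We therefore need no
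auxiliary module, no second action commuting with the first, no
rationality of matrix coefficients, and no reduction of one tensor
product to the other. Nor do we need to prove a commutator formula for
the $P(z)$ vertex operators beforehand. The operators $L(j)$ of the
M\"obius case are covered by the same arguments as the vertex
operators.

\subsection{Opposite vertex operators and residues}

Our setting is that of \cite{HLZ4}; see \cite{HLZ1} for the
terminology. Thus $A\subset\tilde A$ are abelian groups, $V$ is a
strongly $A$-graded M\"obius or conformal vertex algebra, and
generalized $V$-modules are strongly $\tilde A$-graded. In particular,
$L(1)$ is locally nilpotent on $V$ and on every generalized module.
Binomials are expanded in nonnegative powers of the second summand, and
the index $j$ always ranges over $\{-1,0,1\}$.

A {\em weak $V$-module} is a vector space $W$ with a linear map
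$Y:V\otimes W\to W((x))$ satisfying
\begin{equation}\label{vac}
Y({\bf 1},x)=1,\qquad \frac{d}{dx}Y(v,x)=Y(L(-1)v,x)
\end{equation}
and the Jacobi identity
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y(u,x_1)Y(v,x_2)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y(v,x_2)Y(u,x_1)\\
=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)Y(Y(u,x_0)v,x_2).
\end{multline}
In the M\"obius case $W$ must also carry operators $L(j)$ with
$[L(j),L(k)]=(j-k)L(j+k)$ and
\begin{equation}\label{sl2}
[L(j),Y(v,x)]=\sum_{i=0}^{j+1}\binom{j+1}{i}x^{j+1-i}\,Y(L(i-1)v,x).
\end{equation}
In the conformal case these operators are components of $Y(\omega,x)$.
The coefficient of $x_0^{-n-1}$ in (\ref{jacobi}) is
\begin{equation}\label{jacobi-n}
(x_1-x_2)^nY(u,x_1)Y(v,x_2)-(-x_2+x_1)^nY(v,x_2)Y(u,x_1)
=\sum_{i\ge0}\delta_i\,Y(u_{n+i}v,x_2),
\end{equation}
where $\delta_i=\sum_{m\in\Z}\binom{m}{i}x_1^{-m-1}x_2^{m-i}$. The sum
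over $i$ is finite.

A {\em right weak $V$-module} is defined in the same way, with
$W((x^{-1}))$ in place of $W((x))$ and with every product of two
operators on $W$ reversed. The following is contained in the proof of
Theorem 5.2.1 of \cite{FHL}; for the present setting see Section 2 of
\cite{HLZ1}.

\begin{propo}\label{opposite}
A generalized $V$-module $W$ is a right weak $V$-module under
\[
Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}),\qquad L^o(j)=L(-j).
\]
\end{propo}

For a generalized module $W$, a vector $v\in V$ and a rational function
$f\in\C(t)$, define operators on $W$ by
\begin{equation}\label{local}
\begin{aligned}
\rho^p_W(v\otimes f)&=\res_x\,f(p+x)\,Y(v,x)\qquad(p\in\C),\\
\rho^\infty_W(v\otimes f)&=-\res_x\,f(x)\,Y^o(v,x),
\end{aligned}
\end{equation}
where $f(p+x)$ is expanded in $\C((x))$ and, in the second line, $f(x)$
is expanded in $\C((x^{-1}))$. To include the operators $L(j)$, we
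introduce a symbol $\Omega$ and set
\[
Y(\Omega,x)=\sum_jL(j)x^{-j-2},\qquad
Y^o(\Omega,x)=\sum_jL(-j)x^{-j-2},\qquad \Omega_{j+1}v=L(j)v.
\]
Then (\ref{local}) also defines $\rho^p_W(\Omega\otimes q)$. We use
this only for polynomials $q$ of degree at most $2$, so in the
conformal case it equals $\rho^p_W(\omega\otimes q)$.

\begin{lemma}\label{brackets}
Let $\rho=\rho^p_W$ with $p\in\C\cup\{\infty\}$. For $u,v\in V$ and
$f,g\in\C(t)$,
\begin{equation}\label{bracket}
[\rho(u\otimes f),\rho(v\otimes g)]
=\sum_{i\ge0}\frac{1}{i!}\,\rho(u_iv\otimes f^{(i)}g),
\end{equation}
a finite sum. This also holds, with $i\le2$, when $u=\Omega$ and $f$ is
a polynomial of degree at most $2$. For two such polynomials,
\begin{equation}\label{bracket2}
[\rho(\Omega\otimes q),\rho(\Omega\otimes r)]
=\rho(\Omega\otimes(q^{(1)}r-qr^{(1)})).
\end{equation}
\end{lemma}
\pf Let $p$ be finite. Since translation commutes with $d/dt$, we may
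take $p=0$. For monomials, (\ref{bracket}) is the component form of
(\ref{jacobi-n}) with $n=0$, or of (\ref{sl2}), and (\ref{bracket2}) is
the formula for $[L(j),L(k)]$. On a given vector, no term of
(\ref{bracket}) changes if the expansions of $f$ and $g$ are cut off
sufficiently far out, so the general case follows. For $p=\infty$ use
Proposition \ref{opposite} in the same way; the sign in (\ref{local})
compensates for the reversal of products. \epfv

\subsection{The actions $\tau_{P(z)}$ and $\tau_{Q(z)}$ and the
compatibility conditions}

Fix $z\in\C^\times$ and generalized modules $W_1$ and $W_2$, and set
\[
X=(W_1\otimes W_2)^*,\qquad R=\C[t,t^{-1},(t-z)^{-1}].
\]
Among the points $0$, $z$, $\infty$, we place $W_2$ at $0$ and $W_1$ at
$p$, and call the remaining point $b$. The two cases differ only in the
following data:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & P(z) & Q(z)\\ \hline
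(p,b) & (z,\infty) & (\infty,z)\\
a & z^{-1} & -z\\
\varphi(v\otimes f) &
-e^{t^{-1}L(1)}(-t^2)^{L(0)}v\;t^{-2}f(t^{-1}) & v\otimes f(t-z)\\
q_j & -t^{1-j} & (t-z)^{j+1}\\
R_0 & \C[t,t^{-1}] & \C[t-z,(t-z)^{-1}]
\end{array}
\]
Let $K=\C[t,t^{-1},(t-a)^{-1}]$. Then $\varphi$ is a linear bijection
from $V\otimes K$ to $V\otimes R$, and it maps $V\otimes\C[t,t^{-1}]$
onto $V\otimes R_0$. In the $P(z)$ case its inverse is given by the
same formula, because
$(-t^2)^{L(0)}e^{tL(1)}=e^{-t^{-1}L(1)}(-t^2)^{L(0)}$.

From now on, let
\[
\rho=\rho^p_{W_1}\otimes1+1\otimes\rho^0_{W_2}.
\]
Operators on different tensor factors commute, so this $\rho$ also
satisfies (\ref{bracket}) and (\ref{bracket2}).

\begin{defi}{\rm
For $\xi\in V\otimes K$, $v\in V$ and $\lambda\in X$, set
\begin{gather*}
\tau(\xi)\lambda=-\lambda\circ\rho(\varphi(\xi)),\qquad
L'(j)\lambda=-\lambda\circ\rho(\Omega\otimes q_j),\\
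Y'(v,x)=\sum_{n\in\Z}\tau(v\otimes t^n)x^{-n-1}.
\end{gather*}}
\end{defi}

These are the operators $\tau_{P(z)}$, $L'_{P(z)}(j)$, $Y'_{P(z)}$ and
$\tau_{Q(z)}$, $L'_{Q(z)}(j)$, $Y'_{Q(z)}$ of \cite{HLZ4}. To compare
with Definitions 5.3 and 5.51 there, identify an element of $K$ with
its expansion at $0$. In the notation of that paper, our $\varphi$ is
then $-o$ or $T_{-z}$, and $\rho^0_W$, $\rho^z_W$ and $\rho^\infty_W$
are $\tau_W\circ\iota_+$, $\tau_W\circ\iota_+\circ T_z$ and
$-\tau_W\circ o\circ\iota_-$. In the conformal case
$\varphi(\omega\otimes t^{j+1})=\omega\otimes q_j$, so the $L'(j)$ are
components of $Y'(\omega,x)$.

\begin{description}
\item{\bf The compatibility condition} on $\lambda\in X$

(a) The {\em lower truncation condition}: $Y'(v,x)\lambda\in X((x))$
for all $v\in V$.

(b) For all $v\in V$ and $f\in K$, with $f(x)$ expanded in $\C((x))$,
\begin{equation}\label{cpb}
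\tau(v\otimes f)\lambda=\res_x\,f(x)\,Y'(v,x)\lambda.
\end{equation}
\end{description}

In \cite{HLZ4}, (b) is written as an identity of generating functions.
Its coefficients are the instances of (\ref{cpb}) with
$f=(t^{-1}-z)^nt^m$ for $P(z)$, and with $f=(z+t)^mt^n$ for $Q(z)$,
where $m,n\in\Z$. These functions span $K$, so the two formulations
agree. Let $\lt$ be the space of functionals satisfying (a), and let
$\comp\subset\lt$ be the space of those satisfying both (a) and (b).

For $\beta\in\tilde A$, let $X^{(\beta)}$ consist of the functionals
vanishing on $(W_1\otimes W_2)^{(\gamma)}$ for all $\gamma\ne-\beta$.
By the definitions,
\begin{equation}\label{degrees}
\tau(V^{(\alpha)}\otimes K)X^{(\beta)}\subset X^{(\alpha+\beta)},\qquad
L'(j)X^{(\beta)}\subset X^{(\beta)}.
\end{equation}
Let $X^{(\beta)}_{[n]}$ be the generalized eigenspace of $L'(0)$ in
$X^{(\beta)}$ with eigenvalue $n\in\C$. Call a subspace $M\subset X$
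{\em doubly graded} if it is the sum of the spaces
$M^{(\beta)}_{[n]}=M\cap X^{(\beta)}_{[n]}$, and {\em stable} if it is
preserved by the operators $L'(j)$ and $\tau(v\otimes t^m)$ for $v\in
V$, $m\in\Z$.

\begin{description}
\item{\bf The local grading restriction condition} on $\lambda\in X$

The functional $\lambda$ lies in a stable doubly graded subspace $M$
such that, for all $n$ and $\beta$, we have $\dim
M^{(\beta)}_{[n]}<\infty$, and $M^{(\beta)}_{[n+k]}=0$ for all
sufficiently negative integers $k$.
\end{description}

The smallest such $M$ is denoted by $W_\lambda$. Since the two
restrictions pass to doubly graded subspaces, this is equivalent to the
formulation in \cite{HLZ4}, which imposes them on the smallest stable
doubly graded subspace containing $\lambda$. The {\em
$L(0)$-semisimple} version of the condition has eigenspaces in place of
generalized eigenspaces. The two versions define subspaces
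$\lgr_{[\C]}$ and $\lgr_{(\C)}$ of $X$.

The main theorems are the following. They hold for both $P(z)$ and
$Q(z)$, and are proved in Section 2.

\begin{theo}\label{main-jacobi}
Let $\lambda\in X$ satisfy the compatibility condition, or only the
lower truncation condition. Then the Jacobi identity (\ref{jacobi}) for
$Y'$ holds on $\lambda$. So do (\ref{vac}) and (\ref{sl2}), for $Y'$
and the $L'(j)$.
\end{theo}

\begin{theo}\label{main-stable}
The subspaces $\lt$, $\comp$, $\lgr_{[\C]}$ and $\lgr_{(\C)}$ are
stable.
\end{theo}

From these we obtain:

\begin{theo}\label{weak}
Under $Y'$ and the $L'(j)$, the spaces $\lt$, $\comp$,
$\comp\cap\lgr_{[\C]}$ and $\comp\cap\lgr_{(\C)}$ are weak $V$-modules.
\end{theo}
\pf Only the relations $[L'(j),L'(k)]=(j-k)L'(j+k)$ for $j\ne k$ remain
to be checked. They follow from (\ref{bracket2}), since
$q_j^{(1)}q_k-q_jq_k^{(1)}=(j-k)q_{j+k}$ and since taking negative
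transposes preserves brackets. \epfv

\begin{rema}{\rm
In particular, the largest weak module inside $X$, which is studied in
\cite{HLLZ}, is simply $\lt$. The examples in \cite{HLLZ} show that it
can be larger than $\comp$. Thus (b) is needed to select the correct
submodule, although it is not needed for the Jacobi identity.}
\end{rema}

\subsection{Constructions of the tensor products}

\begin{theo}\label{generation}
If $\lambda\in\comp\cap\lgr_{[\C]}$, then $W_\lambda$ is a strongly
graded generalized $V$-module contained in $\comp$. If
$\lambda\in\comp\cap\lgr_{(\C)}$, then $W_\lambda$ is an ordinary
module.
\end{theo}
\pf By (\ref{degrees}), the $\tilde A$-homogeneous components of an
element of $W_\lambda\cap\comp$ again satisfy (a) and (b). Thus
$W_\lambda\cap\comp$ is $\tilde A$-graded. It is stable by Theorem
\ref{main-stable}, in particular under $L'(0)$, and hence doubly
graded. By minimality it equals $W_\lambda$. Now Theorem \ref{weak},
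formula (\ref{degrees}) and the grading restrictions give all the
axioms. \epfv

Let $\mathcal{C}$ be a full subcategory of the category of strongly
graded generalized $V$-modules, closed under contragredients and finite
direct sums. Call a linear map $J:M\to X$ from a generalized module
{\em equivariant} if it preserves $\tilde A$-degrees and
\[
J\circ\rho^0_M(\xi)=\tau(\xi)\circ J\quad(\xi\in V\otimes K),\qquad
J\circ L(j)=L'(j)\circ J.
\]
As in \cite{HLZ4}, define $W_1\boxbslash W_2\subset X$ to be the union
of the images of the equivariant maps from objects of $\mathcal{C}$.
This is the space whose contragredient is the $P(z)$- or $Q(z)$-tensor
product, when it is an object of $\mathcal{C}$. We say that a
generalized module $M$ is {\em included in} $X$ if it is a subspace of
$X$ and the inclusion is equivariant.

\begin{theo}\label{characterization}
Suppose that for every $\lambda\in\comp\cap\lgr_{[\C]}$, the module
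$W_\lambda$ is contained in an object of $\mathcal{C}$ included in $X$.
(This holds if $\mathcal{C}$ contains all strongly graded generalized
modules.) Then
\[
W_1\boxbslash W_2=\comp\cap\lgr_{[\C]}.
\]
The same statement holds for categories of ordinary modules, with
$\lgr_{(\C)}$ in place of $\lgr_{[\C]}$.
\end{theo}
\pf Let $J:M\to X$ be equivariant. Conditions (a) and (b) pass from $M$
to $J(M)$. Also, $J(M)$ is stable and is a doubly graded quotient of
$M$, so it satisfies the grading restrictions, and $L'(0)$ is
semisimple on it if $M$ is ordinary. This gives one inclusion, and the
hypothesis gives the other. For the assertion in parentheses, Theorem
\ref{generation} and (\ref{cpb}) show that $W_\lambda$ is itself
included in $X$. \epfv

\begin{rema}{\rm
Equivariance of the inclusion is what the proof of Theorem 5.50 of
\cite{HLZ4} uses. If $\mathcal{C}$ is closed under submodules, it is
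enough that the inclusion respect $Y'$, the $L'(j)$ and the gradings,
since then $W_\lambda$ belongs to $\mathcal{C}$. In general this is not
enough. In the $P(z)$ case, let $\mathfrak{m}=(y_1,y_2)\subset
\C[y_1,y_2]$, let $V=\C[y_1,y_2]/\mathfrak{m}^2$ with $Y(u,x)v=uv$ and
$\omega=0$, and let $M=\mathfrak{m}/\mathfrak{m}^3$. Take $W_1=M$ and
$W_2=M'$, and let $\mathcal{C}$ consist of the modules isomorphic to
finite direct sums of copies of these two. Then $(X,Y')\cong M^5$ is an
object of $\mathcal{C}$, and
\[
\comp=\mathrm{End}_VM
=\C1_M\oplus\mathrm{Hom}(M/\mathfrak{m}M,\mathfrak{m}M)
\cong V\oplus\C^4,
\]
where $1_M$ generates the summand $V$. If $1_M$ lay in $W_1\boxbslash
W_2$, an object of $\mathcal{C}$ would map onto the free module $V$,
and so have it as a direct summand. This contradicts the Krull--Schmidt
theorem, since $\dim V=3$ while $M$ and $M'$ are indecomposable of
dimension $5$.}
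\end{rema}

\section{Proofs of the two main theorems}

We prove Theorem \ref{main-stable} first, since the stability of $\lt$
is used for Theorem \ref{main-jacobi}.

\subsection{Proof of Theorem \ref{main-stable}}

\begin{lemma}\label{continuity}
A functional $\lambda$ lies in $\comp$ if and only if, for each $v\in
V$, we have $\lambda\circ\rho(v\otimes g)=0$ for all $g\in R$ vanishing
to sufficiently high order at $b$. The same holds for $\lt$, with $R_0$
in place of $R$.
\end{lemma}
\pf Conditions (a) and (b) imply that for each $v$ there is an $N$ such
that
\begin{equation}\label{small}
\tau(v\otimes f)\lambda=0\quad\text{for all $f\in K$ vanishing to
order at least $N$ at $0$.}
\end{equation}
Conversely, (\ref{small}) with $f=t^n$ gives (a). Any element of $K$ is
the sum of a Laurent polynomial, for which (\ref{cpb}) is the
definition of $Y'$, and a function as in (\ref{small}), for which both
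sides of (\ref{cpb}) vanish. So (\ref{small}) also gives (b). Condition
(a) alone is (\ref{small}) with $\C[t,t^{-1}]$ in place of $K$.

It remains to apply $\varphi$. We have $\varphi(v\otimes
f)=\sum_kv^k\otimes g_k$, where the finitely many vectors $v^k$ depend
only on $v$, and the order of $g_k$ at $b$ differs from the order of
$f$ at $0$ by a constant independent of $f$. The inverse of $\varphi$
has the corresponding property. Hence (\ref{small}) for all $v$ is
equivalent to the stated condition for all $v$. \epfv

\noindent{\it Proof of Theorem \ref{main-stable}}\hspace{2ex}Let
$\lambda\in\comp$. Any of the operators in question sends $\lambda$ to
a finite sum of functionals $\mu=\lambda\circ\rho(u\otimes f)$, with
$f\in R_0$ and with $u\in V$ or $u=\Omega$. By (\ref{bracket}),
\[
\mu\circ\rho(v\otimes g)
=\lambda\circ\rho(v\otimes g)\circ\rho(u\otimes f)
+\sum_{i\ge0}\frac{1}{i!}\,\lambda\circ\rho(u_iv\otimes f^{(i)}g).
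\]
By Lemma \ref{continuity}, each of the finitely many terms on the right
is zero when $g\in R$ vanishes to sufficiently high order at $b$. By
the same lemma, $\mu\in\comp$. Since $R_0$ is an algebra closed under
$d/dt$, the argument applies equally to $\lt$. Finally, $\lgr_{[\C]}$
and $\lgr_{(\C)}$ are by definition unions of stable subspaces. \epfv

\subsection{Proof of Theorem \ref{main-jacobi}}

Let $(U,S)=(W_2,W_1)$ in the $P(z)$ case and $(U,S)=(W_1,W_2)$ in the
$Q(z)$ case. Separating the two summands of $\rho$, write
\begin{equation}\label{split}
Y'(v,x)\lambda=\lambda\circ(Z(v,x)+E(v,x)),\qquad
L'(j)\lambda=\lambda\circ(B_j+C_j)
\end{equation}
for $\lambda\in X$, where $Z(v,x)$ and $B_j$ act on the tensor factor
$U$, while $E(v,x)$ and $C_j$ act on $S$.

\begin{lemma}\label{parts}
(i) The operators $Z(v,x)$ and $B_j$ make $U$ a right weak $V$-module.

(ii) For $v\in V$ and $s\in S$, we have $(1-x/a)^kE(v,x)s=0$ for all
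sufficiently large $k$.
\end{lemma}
\pf (i) In the $P(z)$ case, $B_j=L(-j)$ and
\[
Z(v,x)=\sum_nx^{-n-1}\res_y\,y^{-n-2}\,Y^o(v,y^{-1})=Y^o(v,x),
\]
so this is Proposition \ref{opposite}. In the $Q(z)$ case we get a
conjugate of the same structure:
\begin{gather*}
Z(v,x)=\sum_nx^{-n-1}\res_y\,(y-z)^n\,Y^o(v,y)=Y^o(v,x+z)
=e^{-zL(1)}Y^o(v,x)e^{zL(1)},\\
B_j=\sum_{i=0}^{j+1}\binom{j+1}{i}(-z)^iL(i-j)
=e^{-zL(1)}L(-j)e^{zL(1)}.
\end{gather*}
The last equality for $Z$ is Taylor's formula, since
$[Y^o(v,x),L(1)]=\frac{d}{dx}Y^o(v,x)$ by Proposition \ref{opposite}.

(ii) Let $c$ be the point at which $S$ is placed: $c=z$ for $P(z)$ and
$c=0$ for $Q(z)$. The coefficient of $x^{-n-1}$ in $(1-x/a)^kE(v,x)$ is
\[
-\rho^c_S\bigl(\varphi(v\otimes(1-t/a)^kt^n)\bigr).
\]
The substitution in $\varphi$ turns $(1-t/a)^kt^n$ into
$(1-z/t)^kt^{-n}$ or $(t/z)^k(t-z)^n$, respectively. So the argument of
$\rho^c_S$ is a finite sum $\sum_lv^l\otimes g_l$, where the $v^l$
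depend only on $v$ and each $g_l$ vanishes to order at least $k$ at
$c$, for every $n$. It suffices to take $k$ so large that
$x^kY(v^l,x)s\in S[[x]]$ for all $l$. \epfv

\noindent{\it Proof of Theorem \ref{main-jacobi}}\hspace{2ex}Let
$\lambda\in\lt$. Fix $w=w_1\otimes w_2$, and let $s$ be its factor in
$S$. Fix also $u,v\in V$ and $n\in\Z$. Apply the difference of the two
sides of (\ref{jacobi-n}) for $Y'$ to $\lambda$, evaluate at $w$, and
call the resulting scalar series $D(x_1,x_2)$. We must show that $D=0$.

By Lemma \ref{parts}(ii), there is a polynomial $h(x)=(1-x/a)^k$ with
$h(x)E(\tilde v,x)s=0$ for each $\tilde v$ in the finite set consisting
of $u$, $v$ and the $u_{n+i}v$, $i\ge0$. For these $\tilde v$,
(\ref{split}) gives
\begin{equation}\label{agree}
h(x)\,(Y'(\tilde v,x)\mu)(\tilde w)=h(x)\,\mu(Z(\tilde v,x)\tilde w)
\end{equation}
for every $\mu\in X$ and every pure tensor $\tilde w$ whose factor in
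$S$ is $s$. Since $Z$ does not change that factor, we may apply
(\ref{agree}) twice:
\begin{align*}
h(x_1)h(x_2)\,(Y'(u,x_1)Y'(v,x_2)\lambda)(w)
&=h(x_1)h(x_2)\,(Y'(v,x_2)\lambda)(Z(u,x_1)w)\\
&=h(x_1)h(x_2)\,\lambda(Z(v,x_2)Z(u,x_1)w).
\end{align*}
The powers of $x_2$ in $Y'(u,x_1)Y'(v,x_2)\lambda$ are bounded below,
and the powers of $x_1$ in $Z(v,x_2)Z(u,x_1)w$ are bounded above. So
each series can be multiplied by $(x_1-x_2)^n$, and this operation
commutes with multiplication by polynomials. The second term of
(\ref{jacobi-n}) is treated symmetrically, and for the right-hand side
we apply (\ref{agree}) once. In this way $h(x_1)h(x_2)D$ becomes
$h(x_1)h(x_2)$ times
\[
\lambda\Bigl((x_1-x_2)^nZ(v,x_2)Z(u,x_1)w
-(-x_2+x_1)^nZ(u,x_1)Z(v,x_2)w
-\sum_{i\ge0}\delta_iZ(u_{n+i}v,x_2)w\Bigr),
\]
which is zero by Lemma \ref{parts}(i). Thus
\begin{equation}\label{killed}
h(x_1)h(x_2)D(x_1,x_2)=0.
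\end{equation}

Now we cancel $h(x_1)h(x_2)$. Order the monomials partially, by
$x_1^{l'}x_2^{m'}\le x_1^lx_2^m$ if $l'\le l$ and $m'\le m$. Since
$\lt$ is stable, the first term of $D$ lies in $\C((x_1))((x_2))$ and
the second in $\C((x_2))((x_1))$. In the remaining terms the total
degree is bounded below, because each $\delta_i$ is homogeneous. Hence
only finitely many monomials below any given one occur in $D$. If
$D\ne0$, it therefore has a minimal monomial. As $h(0)=1$, this
monomial has the same nonzero coefficient in $h(x_1)h(x_2)D$,
contradicting (\ref{killed}). This proves the Jacobi identity.

For the identities in (\ref{vac}) and (\ref{sl2}), again apply the
difference of the two sides to $\lambda$ and evaluate at $w$. The
results lie in $\C((x))$, since $\lt$ is stable. On the other hand, by
(\ref{split}) and Lemma \ref{parts}(i) the terms involving $Z$ and
$B_j$ cancel, leaving the values of $\lambda$ on
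\begin{gather*}
E({\bf 1},x)w,\qquad
\frac{d}{dx}E(v,x)w-E(L(-1)v,x)w,\\
[E(v,x),C_j]w-\sum_{i=0}^{j+1}\binom{j+1}{i}x^{j+1-i}E(L(i-1)v,x)w.
\end{gather*}
By Lemma \ref{parts}(ii), applied to $s$ and to $C_js$, each of these
is annihilated by a power of $1-x/a$. (If the $k$-th power annihilates
a series, the $(k+1)$-st annihilates its derivative.) Since $\C((x))$
is a field, all three results are zero. \epfv

\end{document}
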